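\documentclass[oneside]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\fw}{\overrightarrow{n}}
\newcommand{\bw}{\overleftarrow{n}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\title{Exact Finite Block-Length Capacity of the Linear Deterministic\\ Interference Channel with Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quintero, Perlaza and Gorce found the capacity region of the two-user linear deterministic interference channel with noisy output feedback (LD-IC-NOF). This report solves the same channel at every block-length and every feedback delay. Seven explicit inequalities decide whether messages of $k_1$ and $k_2$ bits can be sent without error, and binary linear codes suffice. For any $(k_1,k_2)$, the best probability of correct decoding lies between $2^{-\lceil\Delta\rceil}$ and $2^{-\Delta}$, where $\Delta\in\frac12\mathbb{Z}$ is the largest weighted violation of these inequalities. This probability is thus known exactly when $\Delta$ is an integer. Otherwise the bounds differ by a factor $\sqrt2$, and neither can be improved in general. The strong converse and its exact exponent follow. These results are derived from a theorem that covers every finite field, arbitrary time-varying channel matrices, arbitrary linear feedback, including cross feedback and source cooperation, and a common message.
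\end{abstract}

\section{Notation}

The indices $i$ and $j$ always satisfy $\{i,j\}=\{1,2\}$, and $l$ is either user. Vector spaces are finite-dimensional over a finite field $\mathbb{F}_q$ and are written in calligraphic letters. The image of $\mc{A}$ under a linear map $G$ is $G\mc{A}$. Entropies are in base $q$, and $(a)^+=\max(a,0)$. For a sequence $Z_{i,1},Z_{i,2},\ldots$, the first $t$ terms are denoted by $Z_i^t$.

\section{Problem Formulation}

The LD-IC-NOF of \cite{QPG} has $q=2$ and six non-negative integer parameters $(\fw_{11},\fw_{22},n_{12},n_{21},\bw_{11},\bw_{22})$. Let $\nu$ be the largest of the first four and let $\boldsymbol{S}$ be the $\nu\times\nu$ lower shift matrix. At time $n\in\{1,\ldots,N\}$, transmitter $i$ sends $X_{i,n}\in\mathbb{F}_2^{\nu}$ and receiver $i$ observes
\[
Y_{i,n}=\boldsymbol{S}^{\nu-\fw_{ii}}X_{i,n}+\boldsymbol{S}^{\nu-n_{ij}}X_{j,n}.
\]
Put
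\[
b_i=\max(\fw_{ii},n_{ij}),\qquad p_i=(\fw_{ii}-n_{ji})^+,\qquad m_i=\big(n_{ji}-(b_j-\bw_{jj})^+\big)^+ .
\]
The output $Y_{j,n}$ occupies $b_j$ levels, and the top $\min(\bw_{jj},b_j)$ of them are returned to transmitter $j$. Once that transmitter cancels its own input, it is left with the top $m_i$ bits of $X_{i,n}$, which are denoted by $Z_{i,n}$.

More generally, a \emph{linear channel with generalized feedback} has an input space $\mc{X}_i^{(n)}$ for each user and each time. Write
\[
\mc{X}^{(n)}=\mc{X}_1^{(n)}\oplus\mc{X}_2^{(n)},\qquad \mc{X}_i=\bigoplus_{n=1}^N\mc{X}_i^{(n)},\qquad \mc{X}=\mc{X}_1\oplus\mc{X}_2 .
\]
For an input $X=(X_1,X_2)\in\mc{X}$, receiver $i$ observes $Y_i=G_iX$ and transmitter $j$ observes $Z_i=F_iX_i$. The linear maps $G_i$ and $F_i$ are known to all terminals and are block diagonal in time: $Y_{i,n}$ and $Z_{i,n}$ depend only on the inputs at time $n$. They are otherwise arbitrary. A transmitter can cancel its own input, so feedback of any linear function of $(X_{1,n},X_{2,n})$ has this form. The channel is \emph{time-invariant} if the spaces and the diagonal blocks do not depend on $n$.

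\begin{definition}[Codes]
Fix the block-length $N$ and the total feedback delay $d\geqslant1$. For non-negative integers $k_1,k_2$, a $(k_1,k_2)$ code has independent uniform messages $W_i\in\mathbb{F}_q^{k_i}$. Each $X_{i,n}$ is a function of $(W_i,Z_j^{n-d})$, and the estimate $\widehat W_i$ is a function of $Y_i$. The code is \emph{linear} if all these functions are linear. The largest value of $\Pr(\widehat W_1=W_1,\widehat W_2=W_2)$ over all codes is denoted by $\Pc(k_1,k_2)$. A $(k_0,k_1,k_2)$ code has a further independent uniform message $W_0\in\mathbb{F}_q^{k_0}$, known to both transmitters and decoded by both receivers.
\end{definition}

In \cite{QPG}, reliability is measured by the larger of the two individual error probabilities. The joint error probability used here lies between that quantity and twice that quantity, so both give the same capacity region.

\section{Main Results}

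For the LD-IC-NOF, let $d'=\min(d,N)$ and define
\begin{align*}
a_i&=\min\big(b_i,\max(\fw_{ii},m_i)\big), & A_i&=d'\,\fw_{ii}+(N-d')a_i, & B_i&=Nb_i,\\
e_i&=\min\big(b_i,\max(n_{ij},p_i+m_j)\big), & E_i&=d'\max(n_{ij},p_i)+(N-d')e_i, & P_i&=Np_i.
\end{align*}

\begin{theorem}\label{ThNOF}
Consider the LD-IC-NOF with any parameters, any $N\geqslant1$ and any $d\geqslant1$.

\noindent (i) A zero-error $(k_1,k_2)$ code exists if and only if, for both values of $i$,
\begin{subequations}\label{EqNOF}
\begin{align}
k_i&\leqslant A_i,\\
k_1+k_2&\leqslant B_i+P_j,\\
k_1+k_2&\leqslant E_1+E_2,\label{EqEE}\\
2k_i+k_j&\leqslant B_i+P_i+E_j.
\end{align}
\end{subequations}
In that case the code can be chosen linear.

\noindent (ii) For any $(k_1,k_2)$, let
\begin{multline}\label{EqDelta}
\Delta=\max_{i}\max\Big(0,\;k_i-A_i,\;k_1+k_2-B_i-P_j,\\
\frac{k_1+k_2-E_1-E_2}{2},\;\frac{2k_i+k_j-B_i-P_i-E_j}{2}\Big).
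\end{multline}
Then
\begin{equation}\label{EqPc}
2^{-\lceil\Delta\rceil}\leqslant \Pc(k_1,k_2)\leqslant 2^{-\Delta},
\end{equation}
and the lower bound is the exact optimum over linear codes.
\end{theorem}

Dividing \eqref{EqNOF} by $N$ and letting $N\to\infty$ gives
\[
R_i\leqslant a_i,\qquad R_1+R_2\leqslant\min(b_i+p_j,\;e_1+e_2),\qquad 2R_i+R_j\leqslant b_i+p_i+e_j .
\]
This is an equivalent form of Theorem~1 in \cite{QPG} (see also \cite{QPEG}), which in turn contains the cases of no feedback \cite{BT}, perfect feedback \cite{ST} and symmetric noisy feedback \cite{LTMP}. That theorem rests on random coding and a weak converse, and concerns only the limit $N\to\infty$ with vanishing error probability.

Theorem~\ref{ThNOF} is the evaluation of a result for all linear channels with generalized feedback. To state it, let $\mc{K}_i=\ker F_i\subseteq\mc{X}_i$ and
\[
f_{i,n}=\dim F_i\mc{X}_i^{(n)},\qquad g_{i,n}=\dim F_i\big(\mc{X}_i^{(n)}\cap\ker G_j\big).
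\]
For $0\leqslant t\leqslant N$, let $\mc{E}_i(t)$ be the space of all $x\in\mc{X}$ whose component at time $n$ lies in $\mc{K}_i$ when $n\leqslant t$, and lies in $\mc{X}_i$ when $n\leqslant t+d$. Let $\mc{P}_i(t)=\mc{E}_i(t)\cap\ker G_j$ and $\mc{P}_i(N+1)=\{0\}$. These spaces decrease with $t$, and each is the direct sum of its components at the $N$ times.

\begin{definition}\label{DefR}
The polytope $\mc{R}(N,d)$ consists of the non-negative triples $(r_0,r_1,r_2)$ for which there are real numbers $\alpha_i(0),\ldots,\alpha_i(N)$, $i\in\{1,2\}$, such that, with
\[
\alpha_i(N+1)=0,\qquad \beta_i(t)=r_i-\alpha_i(t)-\sum_{n\leqslant t}f_{i,n},
\]
the following hold for all $i,l\in\{1,2\}$, $1\leqslant n\leqslant N$, $0\leqslant t\leqslant N$ and $0\leqslant s\leqslant N+1$:
\begin{subequations}\label{EqSys}
\begin{gather}
0\leqslant\alpha_i(t)\leqslant r_i,\qquad 0\leqslant\alpha_i(n-1)-\alpha_i(n)\leqslant g_{i,n},\label{Ca}\\
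\alpha_i(t)\leqslant\dim G_i\mc{P}_i(t),\label{Cb}\\
\alpha_i(s)+\beta_l(t)\leqslant\dim G_i\big(\mc{P}_i(s)+\mc{E}_l(t)\big),\label{Cc}\\
r_0+r_i+\beta_j(0)\leqslant\rank G_i.\label{Cd}
\end{gather}
\end{subequations}
\end{definition}

For a given triple, each inequality bounds one unknown or the difference of two unknowns. Membership in $\mc{R}(N,d)$ is therefore a negative-cycle test on a graph with $2N+3$ vertices.

\begin{theorem}\label{ThGF}
Consider any linear channel with generalized feedback over any finite field $\mathbb{F}_q$, with $N\geqslant1$ and $d\geqslant1$.

\noindent (i) A zero-error $(k_0,k_1,k_2)$ code exists if and only if $(k_0,k_1,k_2)\in\mc{R}(N,d)$. In that case the code can be chosen linear.

\noindent (ii) For any $(k_1,k_2)$, let $\Delta=k_1+k_2-\Lambda(k_1,k_2)$, where
\begin{equation}\label{EqLambda}
\Lambda(k_1,k_2)=\max\big\{r_0+r_1+r_2:\ (r_0,r_1,r_2)\in\mc{R}(N,d),\ r_0+r_1\leqslant k_1,\ r_0+r_2\leqslant k_2\big\}.
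\end{equation}
Then $q^{-\lceil\Delta\rceil}\leqslant\Pc(k_1,k_2)\leqslant q^{-\Delta}$, and the lower bound is the exact optimum over linear codes.
\end{theorem}

For a time-invariant channel, let $\mc{R}_\infty$ be the polytope obtained by putting $N=1$ and $d=0$ in Definition~\ref{DefR}. Let $\Lambda_\infty$ be defined by \eqref{EqLambda} with $\mc{R}_\infty$ in place of $\mc{R}(N,d)$.

\begin{corollary}\label{Cor}
For a time-invariant channel and $N>d$,
\[
(N-d)\,\mc{R}_\infty\subseteq\mc{R}(N,d)\subseteq N\,\mc{R}_\infty .
\]
If $(0,R_1,R_2)\in\mc{R}_\infty$, there are zero-error linear codes with $k_i=\lfloor(N-d)R_i\rfloor$. For any other non-negative pair, $\delta=R_1+R_2-\Lambda_\infty(R_1,R_2)$ is positive and, for fixed $d$,
\[
\log_q\Pc\big(\lceil NR_1\rceil,\lceil NR_2\rceil\big)=-N\delta+O(1).
\]
For the LD-IC-NOF, $\delta$ is the right-hand side of \eqref{EqDelta} with $R,a,b,p,e$ in place of $k,A,B,P,E$.
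\end{corollary}

Appendix~\ref{AppA} proves the achievability part of Theorem~\ref{ThGF}, and Appendix~\ref{AppB} proves its converse. Appendix~\ref{AppC} derives Theorem~\ref{ThNOF} and Corollary~\ref{Cor}.

The model of Theorem~\ref{ThGF} includes several deterministic channels that have been studied in the limit $N\to\infty$. These are the nine symmetric feedback models of \cite{SAYS}, the channel with reciprocal source cooperation, whose sum-capacity is given in \cite{PV}, the channel with conferencing transmitters \cite{WT}, and the channel with arbitrary matrices and no feedback, for which linear codes are given in \cite{XZGH}. Without feedback, the capacity region of the deterministic channels of \cite{EC} with a common message is found in \cite{JXG}. For non-vanishing error probability, the closest earlier results concern channels without feedback: an exponentially strong converse under strong interference \cite{KK}, and the second-order region of the Gaussian channel under strictly very strong interference \cite{LTM}.

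\subsection*{Comments on the Achievability Scheme}

Each message is split into private and public symbols as in \cite{HK}, and overheard symbols are relayed as in \cite{ST,QPG} or cancelled over the air as in \cite{PV,WT}. The number $\alpha_i(t)$ counts the private symbols of user $i$ that have not been disclosed to transmitter $j$ by time $t$, and $(\beta_i(t))^+$ counts the public ones. Rado's theorem \cite{Rado} turns \eqref{EqSys} into a transmission schedule for each receiver separately.

The main difficulty is to combine the two schedules. At a fixed block-length the field cannot be enlarged, so generic coefficients are not available. As in the construction of multicast codes \cite{Jaggi}, over $\mathbb{F}_2$ a vector can always avoid two proper subspaces, but not always three. Here each signal has three listeners, namely two receivers and one transmitter. The proof therefore fixes the relaying maps first and the encoding vectors last, so that each choice faces only two conditions.

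\subsection*{Comments on the Converse Region}

The messages are conditioned on the event of correct decoding, a known device for strong converses \cite{GE}. This makes them dependent. The converse shows that their mutual information then plays exactly the role of a common message. Its main step reduces $Y_i$ modulo the subspace in \eqref{Cc}. The resulting variable can be computed from three different sets of observations, and comparing them bounds its entropy.

\subsection*{Discussion}

\subsubsection*{Example 1: the exact cost of delay}

Take the parameters $(20,15,12,13,15,14)$ from Example~1 of \cite{QPG}, and $N\geqslant d$. Then \eqref{EqNOF} reduces to $k_1\leqslant20N$, $k_2\leqslant15N$, $k_1+k_2\leqslant22N$ and
\[
2k_1+k_2\leqslant42N-2d,\qquad k_1+2k_2\leqslant32N-2d .
\]
At the corner point $(20,2)$ of the capacity region, $\Delta=d$. Hence $\Pc(20N,2N)=2^{-d}$ for every $N\geqslant d$.

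\subsubsection*{Example 2: above capacity, discarding the excess bits is not optimal}

Take the parameters $(2,2,1,1,0,0)$ and $k_1=k_2=2N$. A zero-error code carries at most $2N$ bits in total, so using one and guessing the other bits succeeds with probability at most $2^{-2N}$. Yet $\Delta=N$, and $\Pc=2^{-N}$. The optimal code sends all bits uncoded, and each receiver assumes that the top bits of the two users agree. Bits that happen to agree act as a common message, which can use levels that independent messages leave idle \cite{VV}. This explains the weight $\frac12$ given to \eqref{EqEE} in \eqref{EqDelta}.

\subsubsection*{Example 3: both bounds in (\ref{EqPc}) are sharp}

Take the parameters $(1,2,1,1,0,0)$. Over a block, user 1 sends $x\in\mathbb{F}_2^N$, user 2 sends $(u,v)\in\mathbb{F}_2^N\times\mathbb{F}_2^N$, and the outputs are $x+u$ and $(u,x+v)$. Let $0\leqslant h<N$, $k_1=N-h$ and $k_2=2h+1$. The only violated inequality in \eqref{EqNOF} is $2k_1+k_2\leqslant2N$, and $\Delta=\frac12$.

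For $N=1$ and $h=0$, $\Pc$ is a multiple of $\frac14$ that lies in $[\frac12,2^{-1/2}]$. It therefore equals the lower bound.

Now let $N+1=\lceil2^{h+1/2}\rceil$ with $h\to\infty$. Since $(N+1)^2\geqslant2^{k_2}$, user 2 can map its messages injectively to pairs $(u,v)$ of words of Hamming weight at most one. Let $M$ be the largest size of a binary single-error-correcting code of length $N$. Then $M\leqslant2^N/(N+1)\leqslant2^{k_1}$, and user 1 assigns the codewords of such a code to $M$ of its messages. For these messages both receivers recover $x$, and receiver 2 then recovers $(u,v)$. Kabatiansky and Panchenko \cite{KP} proved that $M(N+1)/2^N\to1$ as $N\to\infty$. Hence $\Pc\geqslant M/2^{k_1}\to2^{-1/2}$, which is the upper bound. In particular, nonlinear codes can beat linear codes when $\Delta$ is not an integer.

\section{Conclusions}

The message lengths that can be sent without error have been determined at every block-length and delay, for the LD-IC-NOF and for every two-user linear channel with generalized feedback. The best probability of correct decoding has been found exactly for linear codes, and for all codes whenever $\Delta$ is an integer. When $\Delta$ is not an integer, its exact value over nonlinear codes is not determined here. For the LD-IC-NOF the remaining uncertainty is a factor $\sqrt2$, and Example~3 shows that no bound depending only on $\Delta$ can reduce it.

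\appendix

\section{Proof of Achievability}\label{AppA}

Two facts are used.
\begin{itemize}
\item[(F1)] No vector space is the union of two proper subspaces.
\item[(F2)] (Rado \cite{Rado}.) Given finitely many finite sets of vectors, one can pick a vector from each set so that the chosen vectors are linearly independent, provided that for every $k$ the union of any $k$ of the sets spans a space of dimension at least $k$.
\end{itemize}

\noindent\textbf{Rounding.}
Use $L=r_0+r_1+r_2$ as a variable in place of $r_0$. Every inequality in \eqref{EqSys}, the non-negativity of the triple, and the conditions $r_0+r_i\leqslant k_i$ then have the form $\xi\leqslant\xi'+c$ or $\xi+r_l\leqslant\xi'+c$. Here $c$ is an integer, and each of $\xi,\xi'$ is zero or one of the variables $L,r_1,r_2,\alpha_i(t)$. Such inequalities remain true when all these variables are rounded down. It can thus be assumed that $r_0,r_1,r_2$ and all $\alpha_i(t)$ are integers; an integer triple is unchanged by this operation. A zero-error linear $(r_0,r_1,r_2)$ code is constructed next. Put
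\[
\mu_{l,n}=\alpha_l(n-1)-\alpha_l(n),\qquad\text{so that}\qquad \beta_l(n-1)-\beta_l(n)=f_{l,n}-\mu_{l,n}\geqslant f_{l,n}-g_{l,n}\geqslant0 .
\]

\noindent\textbf{A Schedule for Each Receiver.}
The \emph{list} of receiver $i$ contains $\alpha_i(0)$ private symbols of user $i$ and $\beta_l(0)$ public symbols of each user $l$. The two lists are treated as disjoint until the encoding step.

\begin{lemma}\label{LemSched}
There are subspaces $\Pi_i\subseteq\mc{X}_i\cap\ker G_j$, $i\in\{1,2\}$, with the following property. For each receiver $i$, every symbol $u$ in its list can be declared \emph{direct} or \emph{relayed}, and given a time $\sigma(u)$ and vectors $z(u)\in\mc{X}^{(\sigma(u))}$ and $v(u)\in\mc{X}_l$, where $l$ is its user, so that:
\begin{itemize}
\item[(S1)] The vectors $G_iz(u)$ are linearly independent.
\item[(S2)] If $u$ is private, then $G_jz(u)=0$ and $v(u)\in\Pi_i$.
\item[(S3)] If $u$ is direct, then $v(u)=z(u)$.
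\item[(S4)] If $u$ is relayed, then $v(u)\in\mc{X}_l^{(\tau)}$ for some $\tau\leqslant\sigma(u)-d$. Moreover, there is a linear functional $\lambda_u$ on $\mc{X}$, with $\lambda_u(x)$ depending only on $F_lx_{l,\tau}$, such that $\lambda_u(v(u))=1$ and $\lambda_u(v(u'))=0$ for all other $u'$ in the list. If $u$ is public, $\lambda_u$ also vanishes on $\Pi_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each symbol a \emph{label} $\tau(u)\in\{1,\ldots,N+1\}$ so that, for $0\leqslant t\leqslant N$, exactly $\alpha_i(t)$ private symbols and exactly $(\beta_l(t))^+$ public symbols of user $l$ have labels greater than $t$. Associate the space $\mc{P}_i(\tau(u)-1)$ with a private symbol, and $\mc{E}_l(\tau(u)-1)$ with a public symbol of user $l$.

\emph{Step 0: Rado's condition.} It is claimed that the spaces of any $k$ symbols have a sum $\mc{M}$ with $\dim G_i\mc{M}\geqslant k$. Let $s+1$ be the least label of a private symbol among them, with $s=N+1$ if there is none. Let $t_l+1$ be the least label of a public symbol of user $l$ among them, if there is one. If public symbols of at most one user occur, the claim follows from \eqref{Cb} or \eqref{Cc}. Otherwise
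\[
\mc{M}=\mc{P}_i(s)+\mc{E}_i(t_i)+\mc{E}_j(t_j),\qquad k\leqslant\alpha_i(s)+\beta_i(t_i)+\beta_j(t_j).
\]
Both statements remain true when $s$ is replaced by $\min(s,t_i)$, so assume $s\leqslant t_i$. The space $\mc{M}+\ker G_i$ contains $\mc{K}_1$, $\mc{K}_2$ and $\mc{X}_j\cap\ker G_i$. It contains $\mc{X}_i^{(n)}\cap\ker G_j$ for $n>s$, and $\mc{X}_l^{(n)}$ for $n>t_l$. Its codimension in $\mc{X}$ is therefore at most
\begin{multline*}
\sum_{n\leqslant s}f_{i,n}+\sum_{s<n\leqslant t_i}(f_{i,n}-g_{i,n})+\sum_{n\leqslant t_j}(f_{j,n}-g_{j,n})\\
\leqslant\alpha_i(0)-\alpha_i(s)+\sum_{l=1}^2\big(\beta_l(0)-\beta_l(t_l)\big)\leqslant r_i+\beta_j(0)-k .
\end{multline*}
This codimension equals $\rank G_i-\dim G_i\mc{M}$, and the claim follows from \eqref{Cd}.

Each associated space is spanned by vectors that are supported at a single time. Apply (F2) to the images of those vectors under $G_i$. This gives times $\sigma(u)$ and vectors $z(u)$ in the associated spaces that satisfy (S1), with $G_jz(u)=0$ for private $u$. Declare $u$ relayed if $\sigma(u)\geqslant\tau(u)+d$, and direct otherwise. A direct symbol of user $l$ has $z(u)\in\mc{X}_l$; call it \emph{audible} if $F_lz(u)\neq0$. By the definition of $\mc{E}_l$,
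\begin{equation}\label{EqInv}
\tau(u)\leqslant\sigma(u)\ \text{ for audible }u,\qquad \tau(u)\leqslant\sigma(u)-d\ \text{ for relayed }u.
\end{equation}
All these properties are preserved below. Changing a label does not change whether a symbol is direct or relayed. For direct symbols, $v(u)=z(u)$ throughout.

\emph{Step 1: private symbols.} Suppose that an audible private symbol $u$ and a relayed private symbol $u'$ satisfy $\tau(u)<\sigma(u)=\tau(u')$. Exchange their labels. This preserves \eqref{EqInv} and reduces the number of audible symbols with $\tau<\sigma$, so after finitely many exchanges no such pair is left.

Fix $n\leqslant N$. Let $c_n$ be the number of relayed private symbols with label $n$. Let $\mc{A}_n$ be the span of the vectors of the direct private symbols with time $n$. Then
\[
\mu'_{i,n}:=c_n+\dim F_i\mc{A}_n\leqslant g_{i,n}.
\]
If $c_n=0$, this holds because $\mc{A}_n\subseteq\mc{X}_i^{(n)}\cap\ker G_j$. If $c_n>0$, all audible private symbols with time $n$ have label $n$, so $\mu'_{i,n}\leqslant\mu_{i,n}$. The $c_n$ relayed symbols can thus be given vectors $v(u)\in\mc{X}_i^{(n)}\cap\ker G_j$ that are independent modulo $\mc{K}_i+\mc{A}_n$. Let $\Pi_i^{(n)}$ be spanned by these vectors and $\mc{A}_n$, and put $\Pi_i=\bigoplus_n\Pi_i^{(n)}$. Then $\dim F_i\Pi_i^{(n)}=\mu'_{i,n}$. By \eqref{EqInv}, the sum $\sum_{n\leqslant t}\mu'_{i,n}$ is at most the number of private symbols with label at most $t$. That is,
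\begin{equation}\label{EqMu}
\sum_{n\leqslant t}\mu'_{i,n}\leqslant\sum_{n\leqslant t}\mu_{i,n},\qquad t\leqslant N.
\end{equation}
Carry out this step for both receivers. The spaces $\Pi_1$ and $\Pi_2$ are now fixed.

\emph{Step 2: direct public symbols of user $i$ at receiver $i$.} Fix $n$. In $\mc{X}_i^{(n)}$, choose a complement $\mc{D}$ to the span of the vectors $v(u')$ of the relayed private symbols with label $n$, such that $\mc{D}$ contains $\mc{A}_n$ and $\mc{K}_i\cap\mc{X}_i^{(n)}$. Suppose that a direct public symbol $u$ of user $i$ has time $n$ and $z(u)\notin\mc{D}$. Then $u$ is audible, so $\tau(u)\leqslant n$. Write $z(u)$ as $z'\in\mc{D}$ plus a combination of the $v(u')$. Property (S1) survives the replacement of $z(u)$ by $z'$ or by one of the $v(u')$.

In the first case, make that replacement. In the second case, let $u$ become relayed, with the time $\sigma(u')$ and the vector $z(u')$; this respects \eqref{EqInv} because $\tau(u)\leqslant\tau(u')$. Then let $u'$ become direct, with time $n$ and $z(u')=v(u')$, and enlarge $\mc{D}$ by $v(u')$. After finitely many such moves, $\mc{D}$ contains the vectors of all direct symbols of user $i$ with time $n$. The vectors $v(u')$ of the remaining relayed private symbols with label $n$ are independent modulo $\mc{D}$. Do this for every $n$.

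\emph{Step 3: public symbols of user $l$ at receiver $i$.} Their labels have not yet changed. By \eqref{EqMu}, the number with label at most $t\leqslant N$ is at most
\[
\beta_l(0)-\beta_l(t)\leqslant\sum_{n\leqslant t}(f_{l,n}-\mu'_{l,n}).
\]
Treat those with label at most $N$ in increasing order of label. Give each the least label $n$ that has so far been handed out fewer than $f_{l,n}-\mu'_{l,n}$ times. By the last display no label increases, so \eqref{EqInv} is preserved. Next, exchange labels among the public symbols of user $l$ as in Step 1.

Suppose now that one of these symbols is relayed and has label $n$. Then the relayed ones with label $n$ and the audible ones with time $n$ number at most $f_{l,n}-\mu'_{l,n}$ in total. The former can therefore be given vectors $v(u)\in\mc{X}_l^{(n)}$ that are independent modulo the span of $\mc{K}_l$, $\Pi_l^{(n)}$ and the vectors of the direct symbols of user $l$ with time $n$. This independence yields the functionals $\lambda_u$ for public $u$.

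Finally, the vectors $v(u')$ of the relayed private symbols with label $n$ lie in $\Pi_i^{(n)}$. By Steps 2 and 3, the vectors $v(\cdot)$ of all relayed symbols of user $i$ with label $n$ are therefore independent modulo $\mc{K}_i$ and the vectors of the direct symbols of user $i$ with time $n$. This yields the functionals for the private symbols.
\end{proof}

\noindent\textbf{Combining the Two Schedules.}
The next lemma concerns one time $n$, and $G_1,G_2$ are restricted to $\mc{X}^{(n)}$ in it. Given a space $\mc{V}=\mc{V}_0\oplus\mc{V}_1\oplus\mc{V}_2$, call a linear map $\Phi:\mc{V}\to\mc{X}^{(n)}$ \emph{admissible} if $G_2\Phi\mc{V}_1=0$ and $G_1\Phi\mc{V}_2=0$.

\begin{lemma}\label{LemMerge}
For $i\in\{1,2\}$, let $\mc{U}_i$ be a subspace of $\mc{V}$, and let $\widetilde G_i$ be $G_i$ followed by reduction modulo a subspace $\mc{J}_i$. Suppose that for each $i$ there is an admissible $\Phi^{[i]}$ such that $\widetilde G_i\Phi^{[i]}$ is injective on $\mc{U}_i$. Then a single admissible $\Phi$ has this property for both $i$.
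\end{lemma}

\begin{proof}
Let $\pi$ be the projection onto $\mc{V}_0$. Let $\mc{N}_i=\widetilde G_i\ker G_j$, and let $\overline G_i$ be $\widetilde G_i$ followed by reduction modulo $\mc{N}_i$. Put $\rho_i=\min(\dim\pi\mc{U}_i,\rank\overline G_i)$. The map $\overline G_i\Phi^{[i]}$ vanishes on $\mc{V}_1\oplus\mc{V}_2$, so its rank on $\mc{U}_i$ is at most $\rho_i$. The hypothesis therefore gives
\begin{equation}\label{EqU}
\dim\mc{U}_i\leqslant\rho_i+\dim\mc{N}_i,\qquad\mc{U}_i\cap\mc{V}_j=\{0\}.
\end{equation}

Assume by symmetry that $\rho_1\leqslant\rho_2$. Using (F1), choose one at a time functionals $\omega_1,\ldots,\omega_{\rho_2}$ on $\mc{V}_0$ such that, for both $i$, the first $\rho_i$ are independent on $\pi\mc{U}_i$. In the same way choose $\xi_1,\ldots,\xi_{\rho_2}\in\mc{X}^{(n)}$ such that, for both $i$, the first $\rho_i$ have independent images under $\overline G_i$.

If $\rho_1=\dim\pi\mc{U}_1$, subtract from each $\omega_k$ with $k>\rho_1$ a combination of $\omega_1,\ldots,\omega_{\rho_1}$ so that it vanishes on $\pi\mc{U}_1$. Otherwise $\rho_1=\rank\overline G_1$; then subtract from each $\xi_k$ with $k>\rho_1$ a combination of $\xi_1,\ldots,\xi_{\rho_1}$ so that $\overline G_1\xi_k=0$. The independence properties are unaffected. With $\Psi(w)=\sum_k\omega_k(\pi w)\xi_k$, the map $\overline G_i\Psi$ now has rank $\rho_i$ on $\mc{U}_i$ for both $i$.

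Let $\mc{U}_i'$ be its kernel in $\mc{U}_i$, so that $\widetilde G_i\Psi\mc{U}_i'\subseteq\mc{N}_i$. By \eqref{EqU}, there is a linear injection of $\mc{U}_i'$ into $\mc{N}_i$, and $\mc{U}_i'\cap\mc{V}_j=\{0\}$. Hence there is a linear map $\Psi_i:\mc{V}\to\ker G_j$ that vanishes on $\mc{V}_j$ and makes $\widetilde G_i(\Psi+\Psi_i)$ equal to this injection on $\mc{U}_i'$.

The map $\Phi=\Psi+\Psi_1+\Psi_2$ is admissible, and $\widetilde G_i\Phi=\widetilde G_i(\Psi+\Psi_i)$. If $w\in\mc{U}_i$ and $\widetilde G_i\Phi w=0$, reduction modulo $\mc{N}_i$ shows that $w\in\mc{U}_i'$. Thus $w=0$.
\end{proof}

For $x\in\mc{X}$, let $\varphi_n(x)=(F_1x_{1,m},F_2x_{2,m})_{m\leqslant n-d}$. At time $n$ take $\mc{V}=\varphi_n\mc{X}$ and $\mc{V}_l=\varphi_n\Pi_l$, and let $\mc{V}_0$ be any complement of $\mc{V}_1\oplus\mc{V}_2$. Admissible maps $\Phi_1,\ldots,\Phi_N$ define a map $T:\mc{X}\to\mc{X}$ by
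\[
Tx=x+\sum_{n=1}^N\Phi_n\varphi_n(x).
\]
Since $\Pi_i\subseteq\ker G_j$, admissibility gives
\begin{equation}\label{EqNull}
G_jT\,\Pi_i=\{0\}.
\end{equation}
The maps $\Phi_n$ are chosen in order, so that the following holds for both receivers $i$:
\begin{itemize}
\item[$(\mathrm{I}_n)$] The vectors $G_iTv(u)$, for $u$ in the list of receiver $i$ with $\sigma(u)\leqslant n$, are independent when restricted to the times $1,\ldots,n$.
\end{itemize}
The statement $(\mathrm{I}_0)$ is empty. Assume $(\mathrm{I}_{n-1})$. Consider the combinations $x(c)=\sum c_uv(u)$ over the symbols that have $\sigma(u)<n$ or are relayed with $\sigma(u)=n$. They are supported at times before $n$. Let $\mc{C}_i$ be the space of coefficient vectors $c$ for which $G_iTx(c)$ vanishes at all times before $n$. Let $\mc{U}_i=\{\varphi_n(x(c)):c\in\mc{C}_i\}$, and let $\mc{J}_i$ be the span of $G_iz(u)$ over the direct symbols with time $n$. By (S2) and (S4), the formula
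\[
\Phi^{[i]}\varphi_n(x)=\sum_{u\text{ relayed},\ \sigma(u)=n}\lambda_u(x)\,z(u)
\]
defines an admissible map.

Suppose that $c\in\mc{C}_i$ and $G_i\Phi^{[i]}\varphi_n(x(c))\in\mc{J}_i$. Since $\lambda_u(x(c))=c_u$, property (S1) gives $c_u=0$ for the relayed symbols with time $n$. Then $(\mathrm{I}_{n-1})$ gives $c=0$. So $c\mapsto\varphi_n(x(c))$ is injective on $\mc{C}_i$, and the hypothesis of Lemma~\ref{LemMerge} holds. Let $\Phi_n$ be the map that the lemma provides.

To check $(\mathrm{I}_n)$, take a combination $x(c)+x'$ whose image under $G_iT$ vanishes up to time $n$, where $x'$ involves only the direct symbols with time $n$. The term $x'$ does not affect earlier outputs, so $c\in\mc{C}_i$. The output at time $n$ is $G_i\Phi_n\varphi_n(x(c))+G_ix'$, and $G_ix'\in\mc{J}_i$. Hence $c=0$. By (S1), the coefficients of $x'$ vanish too. This proves $(\mathrm{I}_n)$.

\medskip
\noindent\textbf{Encoding and Decoding.}
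By $(\mathrm{I}_N)$, the vectors $G_iTv(u)$ are independent over the list of receiver $i$. Pair the public symbols of user $l$ in one list with those in the other, and treat the pairs one at a time. For each $i$, the vectors $v\in\mc{X}_l$ for which $G_iTv$ lies in the span of the images of the other symbols of list $i$ form a proper subspace. By (F1), one vector $v$ avoids both subspaces. Assign it to both members of the pair, and identify them. Independence is preserved at both receivers.

User $l$ now has $\alpha_l(0)+\beta_l(0)=r_l$ vectors in $\mc{X}_l$. Let $S_l$ be their combination whose coefficients are the entries of $W_l$. The list of receiver $i$ occupies $r_i+\beta_j(0)$ dimensions of $G_i\mc{X}$. By \eqref{Cd} and (F1), one can choose successively $r_0$ vectors of $\mc{X}$ whose images under $G_i$ extend this independent family for both $i$. Let $S_0$ be their combination with coefficients $W_0$. The channel input is
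\[
X=S_0+T(S_1+S_2).
\]

This input can be generated causally. At time $n$, transmitter $j$ needs only $S_0$, $S_j$ and $F_iS_{i,m}$ for $m\leqslant n-d$. Its observation $Z_{i,m}$ is $F_iS_{i,m}$ plus a linear function of $S_0$ and $\varphi_m(S_1+S_2)$, which it knows by induction on time.

By \eqref{EqNull}, the private symbols of user $j$ do not appear in $Y_i$. All other symbols appear along independent vectors. Hence receiver $i$ recovers $(W_0,W_i)$ by a linear map. This proves the achievability part of Theorem~\ref{ThGF}(i).

\medskip
\noindent\textbf{Probability of Correct Decoding.}
Round a maximizer in \eqref{EqLambda}. This gives a zero-error linear $(r_0,r_1,r_2)$ code with $r_0+r_1+r_2=\lfloor\Lambda\rfloor$ and $r_0+r_i\leqslant k_i$. Split the message $W_i\in\mathbb{F}_q^{k_i}$ into three parts, of lengths $r_0$, $r_i$ and $k_i-r_0-r_i$. Pair $i$ runs the code with the first part in the role of the common message and the second as its own message. It estimates the third part as zero. Both estimates are correct whenever the two first parts agree and both third parts are zero. This event contains $q^{\lfloor\Lambda\rfloor}$ message pairs, so it has probability $q^{-\lceil\Delta\rceil}$. \qed

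\section{Proof of Converse}\label{AppB}

\begin{lemma}\label{LemConv}
Let $(W_1,W_2)$ have any joint distribution on a finite set. Suppose that each $X_{i,n}$ is a function of $(W_i,Z_j^{n-d})$, and that $H(W_i|Y_i)=0$ for both $i$. Then
\[
(r_0,r_1,r_2)=\big(I(W_1;W_2),\,H(W_1|W_2),\,H(W_2|W_1)\big)\in\mc{R}(N,d).
\]
\end{lemma}

\begin{proof}
Put $Z_i^{N+1}=(Z_i^N,W_i)$ and define
\[
\alpha_i(s)=H(W_i\,|\,W_j,Y_j,Z_i^s),\qquad0\leqslant s\leqslant N+1 .
\]
All signals are functions of $(W_1,W_2)$, so the chain rule gives
\begin{equation}\label{EqChain}
H(Y_j|W_j)=r_i-\alpha_i(0)=\beta_i(0),\qquad H(Z_i^s|W_j,Y_j)=\alpha_i(0)-\alpha_i(s).
\end{equation}
For $t\leqslant N$, the bound $H(Z_i^t|W_j)\leqslant\sum_{n\leqslant t}f_{i,n}$ then gives
\begin{equation}\label{EqMI}
I(Y_j;Z_i^t|W_j)\leqslant\beta_i(0)-\beta_i(t).
\end{equation}
The pair $(W_j,Z_i^t)$ determines $X_{j,n}$ for $n\leqslant t+d$ and $F_iX_{i,n}$ for $n\leqslant t$. Consequently,
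\begin{equation}\label{EqCoset}
\begin{aligned}
(W_j,Z_i^t)&\ \text{ determines $X$ modulo }\mc{E}_i(t),\\
(W_j,Y_j,Z_i^s)&\ \text{ determines $X$ modulo }\mc{P}_i(s).
\end{aligned}
\end{equation}

\noindent\textbf{Proof of \eqref{Ca}.}
The bounds $0\leqslant\alpha_i(t)\leqslant r_i$ are clear. By \eqref{EqChain},
\[
\alpha_i(n-1)-\alpha_i(n)=H(Z_{i,n}|W_j,Y_j,Z_i^{n-1}).
\]
The conditioning determines $X_{j,n}$ and $Y_{j,n}$, and hence $X_{i,n}$ modulo $\mc{X}_i^{(n)}\cap\ker G_j$. This leaves at most $q^{g_{i,n}}$ values for $Z_{i,n}$.

\medskip
\noindent\textbf{Proof of \eqref{Cb}.}
Since $Y_i$ determines $W_i$, \eqref{EqCoset} gives
\[
\alpha_i(t)\leqslant H(Y_i|W_j,Y_j,Z_i^t)\leqslant\dim G_i\mc{P}_i(t).
\]

\noindent\textbf{Proof of \eqref{Cd}.}
For the same reason, and by \eqref{EqChain},
\begin{equation}\label{EqHY}
H(Y_i)=H(W_i)+H(Y_i|W_i)=r_0+r_i+\beta_j(0).
\end{equation}
The left-hand side is at most $\rank G_i$.

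\medskip
\noindent\textbf{Proof of \eqref{Cc}.}
Let $Y'$ be the class of $Y_i$ modulo $G_i(\mc{P}_i(s)+\mc{E}_l(t))$, and let $D$ be the dimension of this subspace. Then $H(Y_i|Y')\leqslant D$. By \eqref{EqCoset}, $Y'$ is a function of $(W_j,Y_j,Z_i^s)$.

If $l=i$, then $Y'$ is also a function of $(W_j,Z_i^t)$. By \eqref{EqChain} and \eqref{EqMI},
\begin{align*}
r_i=H(Y_i|W_j)&\leqslant D+I(Y';Y_j|W_j)+H(Y'|W_j,Y_j)\\
&\leqslant D+I(Z_i^t;Y_j|W_j)+H(Z_i^s|W_j,Y_j)\\
&\leqslant D+r_i-\beta_i(t)-\alpha_i(s),
\end{align*}
as required.

If $l=j$, then $Y'$ is a function of $(W_i,Z_j^t)$ as well as a function of $Y_i$. Hence
\[
H(Y'|W_i)\leqslant I(Y_i;Z_j^t|W_i)\leqslant\beta_j(0)-\beta_j(t).
\]
Moreover,
\[
I(Y';W_i)\leqslant I(W_j;W_i)+H(Y'|W_j)\leqslant r_0+H(Y_j,Z_i^s|W_j)=r_0+r_i-\alpha_i(s).
\]
Adding these two bounds and using \eqref{EqHY} gives $H(Y')\leqslant H(Y_i)-\alpha_i(s)-\beta_j(t)$. Since $H(Y_i)\leqslant H(Y')+D$, inequality \eqref{Cc} follows.
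\end{proof}

Given a zero-error $(k_0,k_1,k_2)$ code, apply Lemma~\ref{LemConv} to the variables $(W_0,W_1)$ and $(W_0,W_2)$. The resulting triple is $(k_0,k_1,k_2)$, which proves the converse in Theorem~\ref{ThGF}(i).

Given any $(k_1,k_2)$ code, let $\Omega$ be the set of message pairs for which both estimates are correct, and assume that it is not empty. Apply Lemma~\ref{LemConv} with $(W_1,W_2)$ uniform on $\Omega$. Then $r_0+r_i=H(W_i)\leqslant k_i$ and $r_0+r_1+r_2=\log_q|\Omega|$. Thus $|\Omega|\leqslant q^{\Lambda}$, which gives $\Pc\leqslant q^{-\Delta}$. For a linear code, $\Omega$ is a subspace, so $|\Omega|\leqslant q^{\lfloor\Lambda\rfloor}$. Theorem~\ref{ThGF} is proved. \qed

\section{Proofs of Theorem~\ref{ThNOF} and Corollary~\ref{Cor}}\label{AppC}

\noindent\textbf{The Polytope of the LD-IC-NOF.}
Since $m_i\leqslant n_{ji}$, the space $\mc{X}_i\cap\ker G_j$ lies in $\mc{K}_i$. It therefore equals $\mc{P}_i(N)$, and $g_{i,n}=0$. So $\alpha_i(t)$ is a constant $\alpha_i$ for $t\leqslant N$. Only $t=N$ matters in \eqref{Cb}, and only $s\in\{N,N+1\}$ matters in \eqref{Cc}. For $l=i$, the case $s=N+1$ follows from the case $s=N$.

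At each time, $G_i$ maps the spaces $\mc{P}_i(N)$, $\mc{K}_i$, $\mc{X}_i$, $\mc{K}_j$, $\mc{X}_j$ and $\mc{X}$ onto the lowest $p_i$, $(\fw_{ii}-m_i)^+$, $\fw_{ii}$, $n_{ij}-m_j$, $n_{ij}$ and $b_i$ levels, respectively. Thus \eqref{Cb} reads $\alpha_i\leqslant P_i$. In \eqref{Cc}, move $\sum_{n\leqslant t}f_{l,n}=tm_l$ to the right-hand side. That side becomes a sum over $n$ of the following terms:
\[
\begin{array}{c|c|ccc}
(l,s)&\text{left-hand side}&n\leqslant t&t<n\leqslant t+d&n>t+d\\ \hline
(i,N)&r_i&\max(\fw_{ii},m_i)&\fw_{ii}&b_i\\
(j,N)&\alpha_i+r_j-\alpha_j&\max(n_{ij},p_i+m_j)&\max(n_{ij},p_i)&b_i\\
(j,N+1)&r_j-\alpha_j&n_{ij}&n_{ij}&b_i
\end{array}
\]
In each row the middle term is the smallest, and it occurs at most $d'$ times. The minimum over $t$ is therefore attained at $t=0$ or $t=N-d'$. The three minima are $A_i$, $E_i$ and $Q_j:=Nn_{ij}$. Directly from the definitions,
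\begin{equation}\label{EqRel}
P_i\leqslant A_i\leqslant\min(B_i,P_i+Q_i),\qquad\max(P_i,Q_j)\leqslant E_i\leqslant P_i+Q_j .
\end{equation}

With $L=r_0+r_1+r_2$, the system \eqref{EqSys} becomes
\[
r_i\leqslant A_i,\qquad\alpha_i^-\leqslant\alpha_i\leqslant\alpha_i^+,\qquad\alpha_i-\alpha_j\leqslant E_i-r_j,
\]
where $\alpha_i^-=\max(0,r_i-Q_i,L-B_j)$ and $\alpha_i^+=\min(r_i,P_i)$. Considering the range of $\alpha_1-\alpha_2$ shows that it is solvable if and only if, for both $i$,
\[
r_i\leqslant A_i,\qquad r_1+r_2\leqslant E_1+E_2,\qquad\alpha_i^-\leqslant\alpha_i^+,\qquad\alpha_i^-+(r_j-P_j)^+\leqslant E_i .
\]
The non-trivial inequalities in the third condition are $r_i\leqslant P_i+Q_i$, $L-r_i\leqslant B_j$ and $L\leqslant B_j+P_i$. Those in the fourth are $L+r_j\leqslant B_j+P_j+E_i$ and
\[
r_i\leqslant Q_i+E_i,\qquad L\leqslant B_j+E_i,\qquad r_j\leqslant P_j+E_i,\qquad r_1+r_2\leqslant Q_i+P_j+E_i .
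\]
By \eqref{EqRel}, these last four and $r_i\leqslant P_i+Q_i$ follow from the others. Hence, with $C_i=B_i+P_i+E_j$, the polytope $\mc{R}(N,d)$ is given by
\begin{equation}\label{EqThree}
r_i\leqslant A_i,\quad L-r_j\leqslant B_i,\quad L\leqslant B_i+P_j,\quad r_1+r_2\leqslant E_1+E_2,\quad L+r_i\leqslant C_i .
\end{equation}
For $r_0=0$ this is \eqref{EqNOF}, because $A_i\leqslant B_i$. Theorem~\ref{ThNOF}(i) follows.

\medskip
\noindent\textbf{The Value of $\Lambda$.}
A feasible triple in \eqref{EqLambda} has $L\leqslant k_1+k_2$ and $r_i\geqslant L-k_j$. With \eqref{EqThree}, this gives
\begin{equation}\label{EqL}
L\leqslant\min(k_1+k_2,\;A_i+k_j,\;B_i+P_j),\qquad2L\leqslant\min(E_1+E_2+k_1+k_2,\;C_i+k_j).
\end{equation}
These inequalities, for both $i$, say exactly that $L\leqslant k_1+k_2-\Delta$, with $\Delta$ as in \eqref{EqDelta}.

Conversely, let $L\geqslant0$ satisfy \eqref{EqL}. Then \eqref{EqL} remains true when one of the numbers $k_j$ is replaced by $B_j$. Indeed, by \eqref{EqL} and \eqref{EqRel},
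\begin{align*}
L&\leqslant A_j+k_i\leqslant B_j+k_i, & 2L&\leqslant C_j+k_i\leqslant E_1+E_2+B_j+k_i,\\
L&\leqslant B_j+P_i\leqslant A_i+B_j, & 2L&\leqslant(B_i+P_j)+(B_j+P_i)\leqslant C_i+B_j .
\end{align*}
Applying this for each $j$ in turn where needed, \eqref{EqL} holds with $\kappa_j=\min(k_j,B_j)$ in place of $k_j$ for both $j$. Put $r_i=(L-\kappa_j)^+$ and $r_0=L-r_1-r_2$. Then $r_0\geqslant0$, $L-r_j\leqslant\kappa_i$ and $r_i\leqslant A_i$. The last two inequalities in \eqref{EqThree} follow from \eqref{EqL} when the $r_i$ in them are positive. Otherwise they follow from $A_i\leqslant P_i+Q_i\leqslant E_1+E_2$ and $L\leqslant B_i+P_j\leqslant C_i$. The triple is thus feasible in \eqref{EqLambda}. Hence $\Lambda=k_1+k_2-\Delta$, and Theorem~\ref{ThNOF}(ii) follows from Theorem~\ref{ThGF}(ii). \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{Cor}.}
Mark the quantities that define $\mc{R}_\infty$ with a bar. Thus $\bar{\mc{E}}_l(0)$ is the whole input space of one channel use, and $\bar{\mc{E}}_l(1)$ is the kernel of $F_l$ for one use.

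Given a solution of \eqref{EqSys} for $r\in\mc{R}(N,d)$, put $\bar\alpha_i(0)=\alpha_i(0)/N$ and $\bar\alpha_i(1)=\alpha_i(N)/N$. Every time component of $\mc{E}_l(0)$ lies in $\bar{\mc{E}}_l(0)$, and every time component of $\mc{E}_l(N)$ equals $\bar{\mc{E}}_l(1)$. Hence $r/N\in\mc{R}_\infty$.

Given a solution for $r\in\mc{R}_\infty$, let $\chi_n(t)$ be $1$ if $n\leqslant t$ and $0$ otherwise. For the triple $(N-d)r$ and $t\leqslant N$, put
\[
\alpha_i(t)=\sum_{n=1}^{N-d}\bar\alpha_i(\chi_n(t)),\qquad\text{so that}\qquad\beta_l(t)\leqslant\sum_{n=1}^{N-d}\bar\beta_l(\chi_n(t)).
\]
Then \eqref{Ca} holds. The component of $\mc{E}_l(t)$ at time $n+d$ contains $\bar{\mc{E}}_l(\chi_n(t))$, and likewise for $\mc{P}_i$. Summing the inequalities for one channel use over $n\leqslant N-d$ gives \eqref{Cb}--\eqref{Cd}. This proves the two inclusions.

If $(0,R_1,R_2)\in\mc{R}_\infty$, round the triple $(N-d)(0,R_1,R_2)$ as in Appendix~\ref{AppA} and set the common message to zero. This gives the stated zero-error codes.

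The equality $\Lambda_\infty(R_1,R_2)=R_1+R_2$ forces the maximizer to be $(0,R_1,R_2)$, so $\delta>0$ for all other pairs. For $k_i=\lceil NR_i\rceil$, the inclusions give
\[
(N-d)\Lambda_\infty(R_1,R_2)\leqslant\Lambda(k_1,k_2)\leqslant N\Lambda_\infty(k_1/N,k_2/N).
\]
The value $\Lambda_\infty$ of a linear program is continuous and piecewise linear in its arguments, with finitely many pieces. Both sides therefore equal $N\Lambda_\infty(R_1,R_2)+O(1)$, and Theorem~\ref{ThGF}(ii) gives the exponent. The formula for the LD-IC-NOF follows by dividing \eqref{EqDelta} by $N$ and letting $N\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{QPG} V.~Quintero, S.~M. Perlaza, and J.-M. Gorce, ``Noisy channel-output feedback capacity of the linear deterministic interference channel,'' INRIA Tech. Rep. 456, arXiv:1608.08920, 2016.

\bibitem{QPEG} V.~Quintero, S.~M. Perlaza, I.~Esnaola, and J.-M. Gorce, ``Approximate capacity region of the two-user Gaussian interference channel with noisy channel-output feedback,'' arXiv:1611.05322, 2016.

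\bibitem{BT} G.~Bresler and D.~N.~C. Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{European Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{ST} C.~Suh and D.~N.~C. Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{LTMP} S.-Q. Le, R.~Tandon, M.~Motani, and H.~V. Poor, ``Approximate capacity region for the symmetric Gaussian interference channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~7, 2015.

\bibitem{SAYS} A.~Sahai, V.~Aggarwal, M.~Yuksel, and A.~Sabharwal, ``Capacity of all nine models of channel output feedback for the two-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{PV} V.~M. Prabhakaran and P.~Viswanath, ``Interference channels with source cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011.

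\bibitem{WT} I.-H. Wang and D.~N.~C. Tse, ``Interference mitigation through limited transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{XZGH} X.~Xu, Y.~Zeng, Y.~L. Guan, and T.~Ho, ``On the capacity region of two-user linear deterministic interference channel and its application to multi-session network coding,'' arXiv:1207.1986, 2012.

\bibitem{EC} A.~El~Gamal and M.~H.~M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~2, 1982.

\bibitem{JXG} J.~Jiang, Y.~Xin, and H.~K. Garg, ``Interference channels with common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, 2008.

\bibitem{KK} O.~Kosut and J.~Kliewer, ``Strong converses are just edge removal properties,'' arXiv:1706.08172, 2017.

\bibitem{LTM} S.-Q. Le, V.~Y.~F. Tan, and M.~Motani, ``A case where interference does not affect the channel dispersion,'' arXiv:1404.0255, 2014.

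\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, pp.~83--89, 1942.

\bibitem{Jaggi} S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.

\bibitem{GE} W.~Gu and M.~Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{VV} C.~S. Vaze and M.~K. Varanasi, ``Independent signaling achieves the capacity region of the Gaussian interference channel with common information to within one bit,'' arXiv:1202.6658, 2012.

\bibitem{KP} G.~A. Kabatiansky and V.~I. Panchenko, ``Unit sphere packings and coverings of the Hamming space,'' \emph{Problems Inform. Transmission}, vol.~24, no.~4, pp.~261--272, 1988.

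\end{thebibliography}

\end{document}
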